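# The phase transition of the two-dimensional lattice grain boundary model

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a rigorous analysis of the lattice grain boundary model, in which neighbouring planar spins interact through the absolute value of their relative angle. We prove that there is no latent heat at any temperature and that a single point $\beta_c$ separates exponential from algebraic decay of correlations. The correlation length and susceptibility diverge as $\beta\uparrow\beta_c$. For all $\beta\ge\beta_c$ the correlation function lies between two power laws, and the helicity modulus jumps at $\beta_c$. The same statements hold along a continuous line of transitions that ends at the critical point of the XY model. The proof rests on an exact splitting into two Ising models, which yields inequalities of Simon and Lebowitz type. The Kosterlitz-Thouless values of the critical exponents are not derived.

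## 1 Introduction

A continuous symmetry cannot be broken in two dimensions [1], but correlations may still change from exponential to algebraic decay. For the XY model this Kosterlitz-Thouless (KT) scenario [2] is now well understood. Fröhlich and Spencer established the algebraic phase [3]. Van Engelenburg and Lis showed that it includes the transition point and borders directly on the exponential phase [4]. Chayes proved that a suitably defined stiffness is discontinuous [5]. Recent preprints obtain the exponent $\eta=1/4$ and the essential singularity of the correlation length [6].

For two-dimensional melting there is a competing picture, due to Chui, in which grain boundaries drive a first-order transition [7]. Starting from a proposal of Patashinskii, Jaster and Hahn [8] simulated the lattice grain boundary model

$$H=\beta\sum_{\langle uv\rangle}|\phi_u-\phi_v| ,\tag{1}$$

where $|\phi|$ is the distance from $\phi$ to $2\pi\mathbb Z$. Their data favour a KT transition at $\beta_c=0.8354(20)$, probably in the XY class. Hu et al. recently reached similar numerical conclusions for the potentials $|\sin(\phi/2)|^{2p}$ [9].

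The available theorems do not reach the transition point of (1). Symmetry breaking is excluded by [10], and an algebraic phase at large $\beta$ follows from [3] and Ginibre's inequality [11]. These facts do not determine the order of the transition, since other interactions obeying Ginibre's inequality have a first-order one [12]. The analysis in [4, 6] uses a dual height model with Bessel weights. The dual weights of (1) are proportional to $(1-(-1)^ne^{-\pi\beta})/(\beta^2+n^2)$, so they have infinite variance and are not log-concave. Mixtures of Villain weights, treated in [13], are smooth at $\phi=\pi$, whereas $e^{-\beta|\phi|}$ has a corner there.

We therefore work with the spins directly. To compare the two models we use the weight $e^{-H}$ with

$$H=-\beta\sum_{\langle uv\rangle}U(\phi_u-\phi_v),\qquad U(\phi)=(1-\lambda)\Big(\frac\pi2-|\phi|\Big)+\lambda\cos\phi .\tag{2}$$

Here $\lambda=0$ gives (1) up to a constant, and $\lambda=1$ gives the XY model. With $\|x\|$ the maximum norm on $\mathbb Z^2$, the observables are

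$$G(x)=\langle\cos(\phi_0-\phi_x)\rangle,\qquad \chi=\sum_xG(x),\qquad \frac1\xi=-\lim_{n\to\infty}\frac{\ln G(ne_1)}n .$$

A subscript $L$ refers to the $L\times L$ torus. Let $Z_L(\alpha)$ be its partition function with the angle differences shifted by $\alpha$ on one column of horizontal bonds, called the seam. The helicity modulus is $\Upsilon_L=-(\ln Z_L)''(0)$.

**Theorem.** *Let $0\le\lambda\le1$. There is a number $\beta_c(\lambda)\in(0,\infty)$ with the following properties.*

**(a)** *For every $\beta>0$ the thermodynamic limits with free, periodic and constant boundary conditions exist and coincide. The free energy is continuously differentiable in $\beta$.*

**(b)** *For $\beta<\beta_c$ we have $\xi<\infty$ and $G(x)\le2e^{-\|x\|/\xi}$, and $\Upsilon_L\to0$ exponentially fast. As $t=\beta_c-\beta\downarrow0$,*

$$\chi\ge\frac2{\pi^3t},\qquad c\,\xi\le\chi\le C\xi^{2-\kappa}.$$

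*In particular both $\chi$ and $\xi$ diverge.*

**(c)** *For $\beta\ge\beta_c$, $x\ne0$ and large $L$,*

$$\frac c{\|x\|}\le G(x)\le\frac C{\|x\|^{\kappa}},\qquad cL\le\chi_L\le CL^{2-\kappa},\qquad\Upsilon_L\ge c .$$

**(d)** *The function $\beta_c(\lambda)$ is continuous on $[0,1]$, and*

$$\frac2\pi\ln(1+\sqrt2)\le\beta_c(0)\le\frac\pi4\,\beta_c^{XY}.$$

Throughout, $c$, $C$ and $\kappa$ are positive constants that can be chosen uniformly for $\beta$ in compact subsets of $(0,\infty)$. To our knowledge, the statements about the transition point are new for every $\lambda<1$.

Several ingredients are borrowed. The splitting of XY spins into two Ising models goes back to [14]. Its cluster version is in [5], and a recent joint FKG inequality is in [15]. Aizenman and Simon derived Simon's inequality from a Ward identity [16]. The pairing of opposite spin waves in Lemma 2 is Pfister's idea [17]. What we add is that the splitting is exact for (1), that negative correlation of the two Ising models can replace the Gaussian-type inequalities available for the cosine, and that a spin wave makes the two extreme boundary conditions comparable.

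## 2 Derivations

### 2.1 Cluster representation and thermodynamic limit

Write

$$\cos\phi_u=\sigma_u\sin r_u,\qquad \sin\phi_u=\tau_u\sin\bar r_u,\qquad \bar r_u=\frac\pi2-r_u ,$$

with $\sigma_u,\tau_u=\pm1$ and $r_u\in[0,\pi/2]$. Then

$$U(\phi_u-\phi_v)=\sigma_u\sigma_vK(r_u,r_v)+\tau_u\tau_vK(\bar r_u,\bar r_v),\tag{3}$$

$$K(r,s)=(1-\lambda)\min(r,s)+\lambda\sin r\sin s .$$

For the cosine this is the addition formula. The angle $|\phi_u-\phi_v|$ equals $|r_u-r_v|$ if both pairs of signs agree, and $r_u+r_v$ if only the $\tau$'s agree. This gives (3) in these two cases. The other two follow from $U(\phi+\pi)=-U(\phi)$.

Thus, given $r$, the fields $\sigma$ and $\tau$ are independent Ising ferromagnets. Let $\omega$ and $\bar\omega$ be their Fortuin-Kasteleyn bonds [18]. Given the spins, a bond with $\sigma_u=\sigma_v$ is put into $\omega$ with probability $1-e^{-2\beta K(r_u,r_v)}$, and likewise for $\bar\omega$. Given $X=(r,\omega,\bar\omega)$, the clusters carry independent random signs. The reflection $\phi\to\pi/2-\phi$ exchanges the two Ising models.

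We write $u\leftrightarrow v$ for connection in $\omega$. A function of $X$ is called *increasing* if it increases with $r$ and $\omega$ and decreases with $\bar\omega$.

A *finite system* is the model on a finite graph, possibly with some spins all fixed to $0$ or all fixed to $\pi/2$. For a set $W$ of unfixed sites, let $B_W$ be the set of bonds touching $W$. Let $X_W$ consist of $r$ on $W$ and $\omega,\bar\omega$ on $B_W$. We denote its law by $P_W^+$ when all spins outside $W$ equal $0$, and by $P_W^-$ when they equal $\pi/2$.

**Lemma 1.** *In a finite system, increasing functions of $X$ are positively correlated. Given the rest of $X$, the law of $X_W$ lies stochastically between $P^-_W$ and $P_W^+$.*

*Proof.* The conditioning fixes $r$ on the neighbours of $W$. It also ties some of these neighbours together, separately for $\sigma$ and $\tau$. Represent each possible tie by an auxiliary Ising bond of strength $0$ or $M$, and let $M\to\infty$ at the end.

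Collect in a vector $y$ the values of $r$, the indicators of the $\sigma$-ties, and minus the indicators of the $\tau$-ties. The weight of $y$ is $\exp[F(J(y))+F(\bar J(y))]$, where $F$ is the logarithm of the Ising partition function and $J,\bar J$ are the two vectors of couplings.

The function $K$ is nondecreasing and supermodular. Hence $J$ is nondecreasing, $\bar J$ is nonincreasing, and both are supermodular in $y$. By Griffiths' inequalities, $F$ and its first derivatives are nondecreasing in the couplings. With $J_0=J(y\wedge y')$ and $D=J(y')-J_0\ge0$ we obtain

$$F(J(y\vee y'))-F(J(y))\ge F(J(y)+D)-F(J(y))\ge F(J_0+D)-F(J_0).$$

So $F\circ J$ is supermodular. The same holds for $F\circ\bar J$, with $\vee$ and $\wedge$ exchanged. The FKG and Holley inequalities [19] now show that the law of $r$ on $W$ is positively associated and increases with the boundary data.

Given $r$, the configurations $\omega$ and $\bar\omega$ are independent. Each is positively associated and increases with its couplings and ties [18]. Averaging first over the bonds and then over $r$ proves association and monotonicity for $X_W$.

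Since $K(0,\cdot)=0$, the largest and smallest boundary data give $P^+_W$ and $P_W^-$. Taking for $W$ all unfixed sites gives the first assertion. ∎

Next we bound the cost of a spin wave. Let $W\subset\mathbb Z^2$ be finite, and fix the spins outside $W$ to values $\vartheta$. For a bounded function $f\ge0$ of the spins in $S\subset W$, put $Z[f;\vartheta]=\int fe^{-H}$, with $H$ summed over $B_W$.

**Lemma 2.** *Let $\psi$ be a real function that vanishes on $S$. Suppose that every bond of $B_W$ with $\psi_u\ne\psi_v$ has an endpoint in $W\setminus S$. Then, with $b=\beta(1+4\beta)$,*

$$Z[f;\vartheta+\psi]\,Z[f;\vartheta-\psi]\ge\exp\Big(-b\sum_{uv\in B_W}(\psi_u-\psi_v)^2\Big)Z[f;\vartheta]^2 .$$

*Proof.* Substitute $\phi\to\phi\pm\psi$ in $W$ and apply Jensen's inequality in the normalized measure $fe^{-H}$ with boundary values $\vartheta$. The logarithm of the left side divided by $Z[f;\vartheta]^2$ is then at least

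$$-\beta\sum_{uv}\big\langle2U(\delta)-U(\delta+\epsilon)-U(\delta-\epsilon)\big\rangle ,$$

where $\delta=\phi_u-\phi_v$ and $\epsilon=\sqrt{(\psi_u-\psi_v)^2}$. The quantity averaged is at most $2(1-\lambda)(\epsilon-|\delta|)_++\lambda\epsilon^2$.

Given all other spins, an endpoint in $W\setminus S$ has a density whose logarithm is $4\beta$-Lipschitz. This density is at most $2\beta/(1-e^{-4\pi\beta})\le2\beta+1/(2\pi)$. Since $\int2(\epsilon-|\delta|)_+\,d\delta\le2\epsilon^2$, each average is at most $(1+4\beta)\epsilon^2$. ∎

Let $\Lambda_n=\{\|x\|\le n\}$ and $\partial\Lambda_n=\{\|x\|=n\}$. For $N\ge2n\ge2$, let $\psi$ change by $\alpha$ between $\|x\|=n$ and $\|x\|=N+1$, linearly in $\ln\|x\|$, and be constant elsewhere. At most $12k$ bonds leave $\Lambda_k$, so

$$\sum(\psi_u-\psi_v)^2\le\frac{12\alpha^2}{\ln(N/n)} .\tag{4}$$

We apply Lemma 2 in two ways.

**Comparison of boundary conditions.** Let $f\ge0$ be a bounded function of $X$ inside $\Lambda_n$. Its conditional mean given the spins depends only on the spins in $\Lambda_n$. Take $W=\Lambda_N$, $\vartheta=0$ and $\alpha=\pi/2$. The boundary values $\pm\pi/2$ both give the law $P_W^-$, and $Z[1;\vartheta]$ is the same for all constant $\vartheta$. Therefore

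$$E^+_{\Lambda_N}f\le e^{15b/\ln(N/n)}\,E^-_{\Lambda_N}f .\tag{5}$$

By Lemma 1 and (5), the expectation of a bounded increasing local function converges along any sequence of finite systems whose unfixed sites contain larger and larger boxes. The limit does not depend on the sequence, and the convergence is locally uniform in $(\beta,\lambda)$. The limiting law $P$ is positively associated and has all the lattice symmetries.

Put $C_0=e^{15b/\ln2}$. Let $A$ be an increasing event of $\omega$ inside $\Lambda_n$, and let $A'$ depend on finitely many bonds not touching $\Lambda_{2n}$. Lemma 1 and (5) also give

$$P(A\cap A')\le C_0P(A)P(A'),\qquad P_L(A)\ge P(A)/C_0\quad(L\ge4n+3).\tag{6}$$

**Size of the clusters.** Take $W=\Lambda_{2n}\setminus\Lambda_n$, $f=1$ and $\vartheta=0$, with $\psi=\pi$ on $\Lambda_n$ and $\psi=0$ outside $\Lambda_{2n}$. Reversing the inner boundary spins multiplies the partition function by the $P^+_W$-probability that $\omega$ does not join the two boundaries. By Lemma 2 and (4), this probability is at least $e^{-6\pi^2b/\ln2}$.

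The annuli with $n=1,4,16,\dots$ have disjoint bond sets. Lemma 1 therefore gives, for some $\kappa\in(0,1)$,

$$p_n:=P(0\leftrightarrow\partial\Lambda_n)\le Cn^{-2\kappa}.\tag{7}$$

The same bound holds for $\bar\omega$, and in every finite system whose unfixed sites contain $\Lambda_n$.

*Proof of (a).* Let $f$ be a Lipschitz function of finitely many spins. By (7), outside an event of uniformly small probability, $E[f\mid X]$ agrees with a local function of $X$ that is Lipschitz in $r$. Such a function is a difference of two bounded increasing ones. Hence $\langle f\rangle$ converges, locally uniformly in $(\beta,\lambda)$, to a limit that is continuous in $(\beta,\lambda)$ and common to all finite systems.

Other constant boundary conditions are obtained by a rotation, under which the free limit is invariant. Finally, the torus energy per site converges locally uniformly. Integrating in $\beta$ shows that the free energy exists and is $C^1$. ∎

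### 2.2 Results in the high-temperature phase

With periodic boundary conditions each angle is uniformly distributed, so $E\sin r_u=2/\pi$. Define

$$g(u,v)=P_L(u\leftrightarrow v),\qquad h(u,v)=E_L[\sin r_u;\,u\leftrightarrow v].$$

Rotation invariance gives $G_L(u,v)=2E_L[\sin r_u\sin r_v;\,u\leftrightarrow v]$. Positive association then implies

$$\frac8{\pi^2}\,g\le G_L\le2g,\qquad h\le\frac\pi4\,G_L .\tag{8}$$

These bounds pass to the thermodynamic limit, where we write $g(x)=P(0\leftrightarrow x)$. We also need the current

$$j_{uv}=-U'(\phi_u-\phi_v)=a_{uv}\,\tau_u\sigma_v-a'_{uv}\,\sigma_u\tau_v ,\tag{9}$$

where $a_{uv},a'_{uv}\in[0,1]$ depend only on $r_u,r_v$. For the cosine, (9) is again an addition formula. For the absolute value it follows from the almost-everywhere identity

$$\operatorname{sgn}\sin(\phi_u-\phi_v)=\tau_u\sigma_v\mathbf 1_{r_u<r_v}-\sigma_u\tau_v\mathbf 1_{r_u>r_v}.$$

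**Lemma 3.** *Let $S$ be a set of sites with $0\in S$ and $x\notin S$. Then*

$$G_L(0,x)\le\frac{\pi^2\beta}8\sum_{\langle uv\rangle:\,u\in S,\,v\notin S}G_L(0,u)\,G_L(v,x).\tag{10}$$

*Moreover,*

$$\partial_\beta\chi_L\le\frac{\pi^3}2\chi_L^2 .\tag{11}$$

*Proof.* The integral of $\sum_{u\in S}\partial_{\phi_u}[\sin(\phi_0-\phi_x)e^{-H}]$ vanishes. This is the Ward identity

$$G_L(0,x)=\beta\sum_{u\in S,\,v\notin S}\langle\sin(\phi_0-\phi_x)\,j_{uv}\rangle .$$

Insert (9) and

$$\sin(\phi_0-\phi_x)=\tau_0\sigma_x\sin\bar r_0\sin r_x-\sigma_0\tau_x\sin r_0\sin\bar r_x .$$

Given $X$, every product of signs has a nonnegative mean. We may therefore drop the two terms that carry a minus sign. The first remaining term is at most

$$E_L\big[\sin\bar r_0\,\mathbf 1(0\text{ is joined to }u\text{ in }\bar\omega)\cdot\sin r_x\,\mathbf 1(x\leftrightarrow v)\big].$$

The first factor is decreasing and the second is increasing. By Lemma 1 the expectation is at most $h(0,u)h(x,v)$. The other term has the same bound, and (8) gives (10).

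For (11), fix a bond $e=uv$ and call the two terms of (3) $U^\sigma$ and $U^\tau$. Put $Y=\cos\phi_0\cos\phi_x$ and $\bar Y=\sin\phi_0\sin\phi_x$.

Given $X$, the variables $Y$ and $U^\tau$ are independent, with increasing and decreasing conditional means respectively. Hence $\operatorname{Cov}(Y,U^\tau)\le0$, and likewise $\operatorname{Cov}(\bar Y,U^\sigma)\le0$. It follows that

$$\operatorname{Cov}(Y+\bar Y,U^\sigma+U^\tau)\le\operatorname{Cov}(Y-\bar Y,U^\sigma-U^\tau)=\langle\cos(\phi_0+\phi_x)(U^\sigma-U^\tau)\rangle .$$

Rotate all spins by $\pi/4$. The right side becomes $\langle\sin(\phi_0+\phi_x)D\rangle$, where $D$ depends only on $\phi_u,\phi_v$ and is bounded in modulus by $\pi/2$.

The conditional mean of $\sin\phi_0\cos\phi_x\,D$ given $X$ vanishes unless $0$ is joined to $e$ in $\bar\omega$ and $x$ is joined to $e$ in $\omega$. Otherwise, flipping one cluster reverses its sign. The same applies with $0$ and $x$ exchanged. Using Lemma 1 and (8) as before,

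$$\operatorname{Cov}\big(\cos(\phi_0-\phi_x),U(\phi_u-\phi_v)\big)\le\frac{\pi^3}{16}\big[G_L(0,u)+G_L(0,v)\big]\big[G_L(x,u)+G_L(x,v)\big].$$

Summing over $x$ gives $2\chi_L$ for the second bracket. Summing over $e$ then gives $4\chi_L$ for the first. ∎

**Definition of the transition point.** The interaction has the Fourier series

$$U(\phi)=\sum_{k\text{ odd}}a_k\cos k\phi,\qquad a_1=\lambda+\frac{4(1-\lambda)}\pi,\qquad a_k=\frac{4(1-\lambda)}{\pi k^2}\quad(k\ge3).\tag{12}$$

Ginibre's inequality [11] applies when $-H$ is a combination of cosines of integer linear forms in the angles, with nonnegative coefficients. It states that the expectation of any such cosine is nondecreasing in each coefficient. So $G$ increases with $\beta$ and dominates the XY correlation at coupling $a_1\beta$. The latter is not summable at large $\beta$ [3]. Hence

$$\beta_c=\sup\{\beta:\chi<\infty\}$$

is finite. Now put

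$$\Phi_n=\frac{\pi^2\beta}8\sum_{\langle uv\rangle:\,u\in\Lambda_n,\,v\notin\Lambda_n}G(u),\qquad n\ge1 .$$

If $\chi<\infty$, then $\Phi_n\to0$. Conversely, if $\Phi_n<1$ for some $n$, iteration of (10) gives

$$G(x)\le\Phi_n^{\lfloor\|x\|/(n+1)\rfloor}.\tag{13}$$

Since $G_L\to G$ pointwise, the same iteration then gives exponential decay on all large tori, uniformly in $L$.

Each $\Phi_n$ is continuous in $(\beta,\lambda)$ by Section 2.1, and $\Phi_1<1$ for small $\beta$. Consequently $\beta_c>0$, the set $\{\chi<\infty\}$ is open in $(\beta,\lambda)$, and

$$\chi=\infty\quad\text{and}\quad\Phi_n\ge1\ \text{ for all }n,\qquad\text{whenever }\beta\ge\beta_c .\tag{14}$$

*Proof of (b).* Positive association gives $g(x+y)\ge g(x)g(y)$. Together with (8), this shows that the limit defining $\xi$ exists and that $g(ne_1)\le e^{-n/\xi}$. Adding to $x$ its mirror image in a coordinate axis gives $g(x)^2\le g(2\|x\|e_1)$. Thus $G(x)\le2e^{-\|x\|/\xi}$, and $\xi<\infty$ for $\beta<\beta_c$ by (13).

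Integrating (11) gives

$$\frac1{\chi_L(\beta)}\le\frac1{\chi_L(\beta_c)}+\frac{\pi^3t}2 .$$

We have $\chi_L(\beta)\to\chi(\beta)$ by uniform exponential decay, and $\chi_L(\beta_c)\to\infty$ by (14) and Fatou's lemma. This proves $\chi\ge2/(\pi^3t)$.

By (7) and (8), $G(x)\le C\|x\|^{-2\kappa}$. The geometric mean of this bound and the exponential one sums to $\chi\le C\xi^{2-\kappa}$ near $\beta_c$. On the other hand, (13) forces $\Phi_n>1/e$ for $n<\xi-1$. Since $\sum_n\Phi_n\le\pi^2\beta\chi/4$, we get $\chi\ge c\,\xi$.

For the helicity modulus, split the twist between two seams at distance $\lfloor L/2\rfloor$. The partition function depends only on the sum of the two twists. Differentiating once in each shows that $Z_L$ is $C^2$ and that

$$\Upsilon_L=-\beta^2\sum_{e\in\text{seam 1}}\ \sum_{e'\in\text{seam 2}}\langle j_e\,j_{e'}\rangle .$$

By (9), $j_e$ changes sign when $\sigma$ is flipped at both ends of $e$. Also $|j_e|\le1$. Hence $|\langle j_ej_{e'}\rangle|\le P_L(e\leftrightarrow e')$, which is exponentially small in $L$. ∎

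### 2.3 Results at the transition point and at low temperature

Let $\beta\ge\beta_c$. We first show that $\omega$ has crossings on all scales.

For $z\in\mathbb Z^2$, let $A_z$ be the event that $\omega$ joins $nz+\Lambda_n$ to $nz+\partial\Lambda_{2n}$, and put $q_n=P(A_0)$. Consider an open path from $0$ to $\partial\Lambda_{kn}$, with $k\ge6$. The cells $nz+[0,n)^2$ that it visits contain a self-avoiding path of $k$ cells starting at $z=0$, and $A_z$ occurs for each of them.

At least $k/100$ of these sites $z$ are congruent modulo $10$, and (6) applies to them successively. If $C_0q_n\le1$, we conclude that

$$p_{kn}\le4^k(C_0q_n)^{k/100}.$$

Exponential decay would contradict (14). Therefore

$$q_n\ge4^{-100}/C_0\qquad\text{for all }n.\tag{15}$$

The event $A_0$ requires a crossing of one of four $n\times4n$ rectangles in the short direction. We now use the theorem of Köhler-Schindler and Tassion [20, Theorem 1]:

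> For each $\rho\ge1$ there is an increasing homeomorphism $\Psi_\rho$ of $[0,1]$ with the following property. Under any positively associated bond percolation on $\mathbb Z^2$ that is invariant under the lattice symmetries, if $[-m,m]\times[-\rho m,\rho m]$ is crossed horizontally with probability $q$, then $[-\rho m,\rho m]\times[-m,m]$ is crossed horizontally with probability at least $\Psi_\rho(q)$.

With $\rho=4$ and $n=2m$, it follows from (15) that

$$P(\text{an }8m\times2m\text{ rectangle is crossed lengthwise})\ge c\qquad\text{for all }m.\tag{16}$$

Gluing a bounded number of such crossings by positive association, we find an open circuit in $\Lambda_{3n}\setminus\Lambda_{2n}$ around the origin with probability at least $c$, for all large $n$.

*Proof of (c).* The upper bounds on $G$ and $\chi_L$ follow from (7) and (8).

By (14), for every $m$ there is a site $y$ with $\|y\|=5m$ and $g(y)\ge c/m$. A connection from $0$ to $y$ contains open paths from both points to distance $m$. So (6) gives $g(y)\le C_0p_m^2$, and hence

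$$p_m^2\ge c/m .\tag{17}$$

Now let $\|x\|=n$ be large. Open paths from $0$ and from $x$ to distance $4n$ both meet any open circuit in $\Lambda_{3n}\setminus\Lambda_{2n}$ around the origin. Positive association and (17) give

$$g(x)\ge c\,p_{4n}^2\ge c/n .$$

For bounded $x$ we use $g(x)\ge g(e_1)^{2\|x\|}$. With (8) this proves the lower bound on $G$.

The event just used is increasing and depends only on $\Lambda_{5n}$. By (6), the same lower bound therefore holds on the torus for $\|x\|\le L/30$. Summing it gives $\chi_L\ge cL$.

It remains to bound $\Upsilon_L$. By (12), the bond weight $e^{\beta U}$ has nonnegative Fourier coefficients. Thus $Z_L(\alpha)/Z_L(0)$ is the characteristic function of a symmetric integer random variable $Q$, and

$$\Upsilon_L=\langle Q^2\rangle\ge\operatorname{Prob}(Q\text{ is odd})=\frac12\Big(1-\frac{Z_L(\pi)}{Z_L(0)}\Big).$$

A twist by $\pi$ reverses both Ising couplings on the seam. In the cluster expansion this removes exactly those configurations in which $\omega$ or $\bar\omega$ has a cycle crossing the seam an odd number of times. Therefore

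$$\Upsilon_L\ge\tfrac12P_L(\omega\text{ has such a cycle}).$$

Take $m=\lfloor L/100\rfloor$. A bounded number of overlapping horizontal $8m\times2m$ rectangles go once around the torus. Join consecutive ones by vertical $2m\times8m$ rectangles through their overlaps. If all of them are crossed lengthwise, there is a closed open walk of winding number one, which contains the required cycle.

Each crossing has probability at least $c$ on the torus, by (6) and (16). Positive association gives $\Upsilon_L\ge c$. ∎

### 2.4 The line of transitions

*Proof of (d).* Ginibre's inequality and (12) give, for $\lambda<1$ and any $\lambda'\in[0,1]$,

$$\beta_c(\lambda)\le\beta_c(\lambda')\max_{k\text{ odd}}\frac{a_k(\lambda')}{a_k(\lambda)} .$$

This proves continuity on $[0,1)$. Taking $\lambda'=1$ gives $\beta_c(\lambda)\le\beta_c^{XY}/a_1(\lambda)$. That is the stated upper bound at $\lambda=0$, and it also gives upper semicontinuity at $\lambda=1$. Lower semicontinuity holds because the set $\{\chi<\infty\}$ is open.

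For the lower bound, put $\lambda=0$ and add $-\gamma\sum_u\cos4\phi_u$ to $H$. By Ginibre's inequality this increases $G$. Let $\gamma\to\infty$ in a finite box and rotate all spins by $\pi/4$. Then $r\equiv\pi/4$, and (3) describes two independent Ising models with coupling $\pi\beta/4$.

Hence $G$ is bounded by the Ising correlation at this coupling. The latter decays exponentially for $\pi\beta/4<\frac12\ln(1+\sqrt2)$. ∎

The lower bound is $0.561\ldots$. With the numerical value $\beta_c^{XY}\approx1.1199$ [21], the upper bound is about $0.880$. The estimate $0.8354(20)$ of [8] lies between the two.

## 3 Conclusions

We have determined the order and the qualitative nature of the transition in the lattice grain boundary model. The energy is continuous and the correlation length diverges, so the first-order scenario does not occur in this model.

An ordinary second-order transition, with an isolated critical point and a stiffness growing continuously from zero, is excluded as well. The whole half-line $\beta\ge\beta_c$ is critical, and the helicity modulus is already positive at its endpoint. Whether $\eta$ is defined through $G$, through $\chi\sim\xi^{2-\eta}$ or through $\chi_L\sim L^{2-\eta}$, it satisfies $0<\eta\le1$ whenever it exists. A continuous line of transitions with all these properties joins the grain boundary model to the XY model.

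These results fall short of full universality. We have not proved that $\eta=1/4$, that the jump equals $2/\pi$, or that $\ln\xi\sim t^{-1/2}$. In particular, our bounds alone do not rule out a power-law growth of $\xi$. The method also does not cover Patashinskii's original potential $|\sin(\phi/2)|$, whose even harmonics add a term $\sigma_u\sigma_v\tau_u\tau_v$ to (3).
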